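\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\numberwithin{equation}{section}

\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\eps{\varepsilon}
\newcommand\half{\tfrac12}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\Ff{{\mathcal F}}
\newcommand\hN{{\hat N}}
\newcommand\upa{\uparrow}
\newcommand\doa{\downarrow}
\renewcommand\rho\varrho

\newtheorem{thm}{THEOREM}
\newtheorem{lem}{Lemma}

\begin{document}

\title{\bf THE PRESSURE OF A DILUTE FERMI GAS:\\ A SHORT PROOF}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of Seiringer's theorem that a repulsive
  interaction with scattering length $a$ lowers the pressure of a
  dilute spin $1/2$ Fermi gas of density $\rho$ by $2\pi a\rho^2$, to
  leading order. Hard cores are allowed, and the estimate is uniform
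  for temperatures up to the order of the Fermi temperature. The
  exponent in the relative error improves from $1/33$ (excluded) to
  $1/11$. For the lower bound, close pairs of particles are deleted at
  random from the ideal gas, which produces Jastrow correlations with
  no normalization to estimate. The upper bound follows from a finite
  rank version of Dyson's lemma and the Golden--Thompson inequality.
\end{abstract}

\section{Introduction and Main Results}

At low density, the thermodynamics of a quantum gas is expected to
depend on the interaction only through its scattering length $a$. For
the ground state energy of bosons this was established by Dyson
\cite{dyson} and by Lieb and Yngvason \cite{LY98}. Lieb, Seiringer and
Solovej \cite{LSS} proved that for spin $1/2$ fermions at density
$\rho$ the interaction adds $2\pi a\rho^2$ to the ground state energy
density. Seiringer \cite{S} then obtained the corresponding formula
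for the pressure at positive temperature.

Several other approaches to the dilute Fermi gas have appeared since.
For more regular potentials the result of \cite{LSS} was rederived by
Bogoliubov theory \cite{FGHP}, and the next term in the expansion is
now known \cite{GHNS,CWZ}. The paper \cite{CWZ} also treats the
pressure, for smooth potentials and temperatures far below the Fermi
temperature. The pressure of the fully polarized gas is the subject of
\cite{LS1,LS2}. To our knowledge, however, \cite{S} has remained the
only proof for the spin $1/2$ gas that covers hard cores and all
temperatures up to the order of the Fermi temperature. That proof is
long, and it rests on the main estimates of \cite{LSS}, a refined
subadditivity of entropy \cite{LSent} and an inequality of Lieb and
Yau \cite{LYau}. Our purpose is to give a short proof which needs none
of these.

\bigskip
The setting is as follows, in units where $\hbar=2m=k_{\rm B}=1$. Let
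$v:\R^3\to[0,\infty]$ be measurable and radial, with $v(x)=0$ for
$|x|>R_0$. Its scattering length $a$, which we take to be positive, is
the number for which the solution of
\begin{equation}\label{scat}
-\Delta\varphi+\half v\varphi=0\,,\qquad \lim_{|x|\to\infty}\varphi(x)=1\,,
\end{equation}
equals $1-a/|x|$ for $|x|\geq R_0$. Let $\Ff$ be the fermionic Fock
space over $L^2([0,L]^3;\C^2)$, with number operator $\hN$. On the
$N$-particle sector the Hamiltonian $H$ is
\begin{equation}
\sum_{i=1}^N-\Delta_i+\sum_{1\leq i<j\leq N}v(x_i-x_j)\,,
\end{equation}
with Dirichlet boundary conditions. It is defined as a quadratic form
on the functions with finite kinetic and potential energy. At
temperature $T=1/\beta$ and chemical potential $\mu$ the pressure is
\begin{equation}\label{pre}
P(\beta,\mu)=\lim_{L\to\infty}\frac1{\beta L^3}\ln\Tr e^{-\beta(H-\mu\hN)}\,;
\end{equation}
see \cite{robinson,ruelle} for the existence of the limit. With
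$n(p)=(1+e^{\beta(p^2-\mu)})^{-1}$, the ideal gas has pressure and
density
\begin{equation}\label{ideal}
P_0(\beta,\mu)=\frac{2T}{(2\pi)^3}\int_{\R^3}\ln\big(1+e^{-\beta(p^2-\mu)}\big)\,dp\,,
\qquad
\rho_0(\beta,\mu)=\frac2{(2\pi)^3}\int_{\R^3}n(p)\,dp\,.
\end{equation}

\begin{thm}\label{T1}
  Let $z_0>0$. There is a constant $C_0$, depending only on $z_0$ and
  $R_0/a$, such that for all $\beta>0$ and $\mu\in\R$ with
  $z=e^{\beta\mu}\geq z_0$, and with $\rho_0=\rho_0(\beta,\mu)$,
\begin{equation}\label{main}
\big|P(\beta,\mu)-P_0(\beta,\mu)+2\pi a\rho_0^2\big|
\leq C_0\,a\rho_0^2\,\min\big\{1,\,a\rho_0^{1/3}\big\}^{1/11}\,.
\end{equation}
\end{thm}

Since $\min\{1,t\}^{1/11}\leq t^\alpha$ for $0\leq\alpha\leq1/11$,
this contains \cite[Theorem~1]{S}, where the relative error is
$(a\rho_0^{1/3})^\alpha$ with $\alpha<1/33$. The hypotheses on $v$,
the uniformity in $z$ and the dependence of the constant on $v$ are
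the same as there. The corollaries on the density and the free energy
in \cite{S} are deduced from that theorem by convexity, and we do not
repeat them.

\bigskip
The proof is organized as follows. Section~\ref{prelim} fixes units,
passes to periodic boundary conditions, and states what we take from
the literature: two classical trace inequalities and the basic
properties of $\varphi$.

Section~\ref{LB} contains the lower bound. In \cite{LSS,S} the ideal
gas eigenfunctions are multiplied by a Jastrow factor \cite{jastrow}.
This spoils their norms and their orthogonality, and much of the work
goes into controlling the damage in small boxes. We instead move close
pairs of particles, at random, into a second Fock space. This map is
an isometry, and the remaining particles carry exactly the desired
correlations. The deletion rule is a soft version of Mat\'ern's
thinning of point processes \cite{matern,TBB}. The map into
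$\Ff\otimes\Ff$ is modeled on localization in Fock space
\cite{DG,lewin}, where each particle is assigned to a factor
independently of the others. (For integrable potentials, unitary
transformations are another way to preserve norms; see, e.g.,
\cite{FGHP,CWZ,BOS}.)

Section~\ref{UB} contains the upper bound. Following \cite{LSS,S}, we
share the interaction between the two spin components and soften it
with the high momentum part of the kinetic energy. Our
Lemma~\ref{dyson} is a variant of \cite[Lemma~4]{LSS}, which in turn
goes back to \cite{dyson}. Its proof starts from the same
Cauchy--Schwarz inequality, but stops at a finite rank operator
instead of going on to a potential. We then use the Golden--Thompson
inequality, which leaves an expectation value in the {\it ideal} gas.
Thus the a priori bounds on the interacting state, which are the core
of the upper bound in \cite{S}, are neither needed nor reproved. The
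estimate deteriorates as $T\to0$, but very low temperatures are
covered by monotonicity of the pressure in $T$. The two bounds are
combined in Section~\ref{TP}.

\section{Preliminaries}\label{prelim}

\subsection{Units and the Ideal Fermi Gas}

Theorem~\ref{T1} is invariant under a change of the unit of length. We
choose this unit so that
\begin{equation}\label{units}
\max\{\mu,T\}=1\,.
\end{equation}
The letters $C$ and $c$ denote positive universal constants, whose
values may change from line to line. Until Section~\ref{TP} we assume
that
\begin{equation}\label{small}
a\leq a_0\qquad\text{and}\qquad 2R_0\leq a^{1/2}\,,
\end{equation}
where $a_0<1$ is a sufficiently small universal constant.

By (\ref{units}), $n(p)\leq e^{1-p^2}$ for all $p$, and $n(p)\geq
c\min\{1,z\}$ for $|p|\leq1$. An integration by parts gives
$P_0=\frac43(2\pi)^{-3}\int p^2n(p)\,dp$. Hence
\begin{equation}\label{idb}
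P_0\leq C\,,\qquad c\min\{1,z\}\leq\rho_0\leq C\,.
\end{equation}
If $\mu=1$, the two integrands in (\ref{ideal}) differ from
$\beta[1-p^2]_+$ and from the indicator function of $\{|p|\leq1\}$,
respectively, by at most $e^{-\beta|p^2-1|}$. The integral of this
function is at most $CT$. Therefore, for $\beta\geq\beta'\geq1$,
\begin{equation}\label{lowT}
|P_0(\beta,1)-P_0(\beta',1)|\leq C/\beta'^{\,2}\,,\qquad
|\rho_0(\beta,1)-\rho_0(\beta',1)|\leq C/\beta'\,.
\end{equation}

\subsection{Trace Inequalities}

Let $A$ be given by a closed quadratic form $A[\,\cdot\,]$ that is
bounded from below. Peierls' principle states that
\begin{equation}\label{peierls}
\Tr e^{-A}=\sup\sum_\nu e^{-A[\Phi_\nu]}\,,
\end{equation}
where the supremum is over orthonormal families in the form domain.
(If there are hard cores, the trace is over the closure of this
domain.) In particular, $\Tr e^{-A}$ is a decreasing and convex
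function of the form $A$. The Golden--Thompson inequality states that
\begin{equation}\label{GT}
\Tr e^{-A-B}\leq\Tr e^{-A}e^{-B}
\end{equation}
if $A$ and $B$ are self-adjoint, $e^{-A}$ is trace class and $B$ is
bounded. For both facts see \cite[Chapter~8]{simon}.

We also note that $(\sum_je^{-\beta E_j})^{1/\beta}$ is non-increasing
in $\beta$ for any real numbers $E_j$, by monotonicity of $\ell^p$
norms. Hence $P(\beta,\mu)$ is non-increasing in $\beta$ at fixed
$\mu$.

\subsection{Periodic Boundary Conditions}

We shall work on the torus $(\R/L\Z)^3$ with $L$ large, and identify
compactly supported functions such as $v$ with their periodizations.
This does not change the pressure (cf.\ \cite{robinson}). Indeed, the
Dirichlet and periodic partition functions satisfy
\begin{equation}\label{bc}
Z^{\rm D}_{L-R_0}(\mu)\leq Z^{\rm per}_L(\mu)\leq Z^{\rm D}_{L+2\sqrt L}(\mu+C/L)\,.
\end{equation}
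The first inequality follows from (\ref{peierls}) on extending
Dirichlet functions by zero. For the second, take a smooth real
function $\theta$, supported in a cube of side $L+2\sqrt L$, with
$\sum_{k\in\Z^3}\theta(x+Lk)^2=1$ and
$\sum_k|\nabla\theta(x+Lk)|^2\leq C/L$. Multiplication by
$\prod_{i=1}^N\theta(x_i)$ maps periodic functions isometrically to
Dirichlet functions. It does not increase the potential energy, since
$v$ is bounded by its periodization. It increases the kinetic energy
of a normalized function by at most $CN/L$, since the cross terms
cancel in the sum over $k$. This proves (\ref{bc}). As $P$ is convex,
and hence continuous, in $\mu$, it follows that $(\beta L^3)^{-1}\ln
Z_L^{\rm per}(\mu)\to P(\beta,\mu)$.

From now on $H$ acts on the torus, $K$ is its kinetic part, and $Z$
and $Z_0$ are the partition functions of $H$ and $K$. Momenta are
summed over $(2\pi/L)\Z^3$. Each spin component of the ideal gas has
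the one-particle density matrix $\gamma$ with kernel $\gamma(x-y)$,
and the density $\sigma$, where
\begin{equation}
\gamma(x)=L^{-3}\sum_pn(p)\cos(px)\,,\qquad\sigma=\gamma(0)\,.
\end{equation}
We have $\sigma\to\rho_0/2$ as $L\to\infty$, and
\begin{equation}\label{mom}
L^{-3}\sum_p(1+p^2)\,n(p)\leq C\,.
\end{equation}

\subsection{The Scattering Solution}

We use the following properties of the solution of (\ref{scat}); see
\cite[Appendix~A]{LY01}. The function $\varphi\in H^1_{\rm loc}(\R^3)$
is radial and non-decreasing in $|x|$, with
$[1-a/|x|]_+\leq\varphi\leq1$ and $\int(|\nabla\varphi|^2+\half
v\varphi^2)=4\pi a$. Equation (\ref{scat}) holds in the sense that
$\int(\nabla\varphi\cdot\nabla\psi+\half v\varphi\psi)=0$ for all
compactly supported $\psi\in H^1(\R^3)$ with $\int v|\psi|^2<\infty$.

One truncation of $\varphi$ will serve for both bounds. Fix a smooth,
radially non-increasing function $\chi$ with $\chi(x)=1$ for
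$|x|\leq1/2$ and $\chi(x)=0$ for $|x|\geq1$. For $R\geq2R_0$ put
\begin{equation}\label{deff}
\omega(x)=\chi(x/R)^2\big(1-\varphi(x)\big)\,,\qquad f=1-\omega\,,\qquad g=\sqrt{1-f^2}\,,
\end{equation}
and $E=\int(|\nabla f|^2+\half vf^2)$. Then $0\leq f\leq1$ and
$0\leq\omega\leq a/|x|$, and both $\omega$ and $g$ vanish for
$|x|\geq R$.

\begin{lem}\label{flem}
  There is a real radial function $U$, vanishing for $|x|\geq R$, with
  $|U|\leq Ca/R^3$ and $\int U=4\pi a$, such that
\begin{equation}\label{weak}
\int\big(\nabla f\cdot\nabla\psi+\half vf\psi\big)=\int U\psi
\end{equation}
for all $\psi\in H^1_{\rm loc}(\R^3)$ with $\int v|\psi|^2<\infty$.
Moreover, $g\in H^1(\R^3)$ and
\begin{equation}\label{fb}
|E-4\pi a|\leq Ca^2/R\,,\qquad\int|\nabla f|\leq8\pi aR\,,\qquad\int|\nabla g|^2\leq CR\,.
\end{equation}
\end{lem}

\begin{proof}
  The function $f-\varphi=(1-\chi(x/R)^2)\,a/|x|$ is smooth and
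  vanishes on the support of $v$. Let $U=-\Delta(f-\varphi)$. Its
  support and size are as stated, and $\int U=4\pi a$ by the
  divergence theorem. Both sides of (\ref{weak}) involve $\psi$ only
  on $\{|x|\leq R\}$, so we may take $\psi$ compactly supported, and
  then (\ref{weak}) follows from the equation for $\varphi$. The
  choice $\psi=f$ gives $E=4\pi a-\int U\omega$, whence the first
  bound in (\ref{fb}). Since $\omega$ is radially non-increasing,
  $\int|\nabla f|=8\pi\int_0^R\omega(r)\,r\,dr\leq8\pi aR$.

  Finally, $1-\varphi\geq a/R$ for $|x|\leq R$. Thus
  $\sqrt\omega=\chi(\cdot/R)\sqrt{1-\varphi}$ is in $H^1$, and
  $\int|\nabla\sqrt\omega|^2\leq CR+(R/2a)\int|\nabla\varphi|^2\leq
  CR$. This gives the last bound, because $g$ is the composition of
  $\sqrt\omega$ with the function $t\mapsto t\sqrt{2-t^2}$, which is
  Lipschitz on $[0,1]$.
\end{proof}

\section{Lower Bound to the Pressure}\label{LB}

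In this section $R=a^{1/2}$. For a function $h$ of one variable we
write $h_{ij}=h(x_i-x_j)$. Integrals of $N$-particle functions include
the sum over spins.

\subsection{Construction of the Trial States}

Given positions $x_1,\dots,x_N$, join each pair $\{i,j\}$ by an edge
with probability $g_{ij}^2$, independently of the other pairs. We keep
the isolated vertices of the resulting graph and delete all others.
The square roots of the probabilities of obtaining the graph $G$, and
of keeping the set $S\subset\{1,\dots,N\}$, are
\begin{equation}
A_G=\prod_{\{i,j\}\in G}g_{ij}\prod_{\{i,j\}\notin G}f_{ij}\,,\qquad
F_S=\Big(\sum_{G:\,I(G)=S}A_G^2\Big)^{1/2}\,,
\end{equation}
where $I(G)$ is the set of isolated vertices of $G$. These are bounded
$H^1$ functions of the positions, and $\sum_SF_S^2=1$.

For an antisymmetric $N$-particle function $\Psi$ and $0\leq k\leq N$,
the product $F_{\{1,\dots,k\}}\Psi$ is antisymmetric in the first $k$
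particles, and also in the last $N-k$. It can therefore be regarded as
a vector in the $(k,N-k)$-particle sector of $\Ff\otimes\Ff$. We
define a linear map $\Theta:\Ff\to\Ff\otimes\Ff$ by
\begin{equation}
\Theta\Psi=\bigoplus_{k=0}^N\binom Nk^{1/2}F_{\{1,\dots,k\}}\Psi\,.
\end{equation}
The first factor holds the particles that are kept, and the second
those that are deleted.

\begin{lem}\label{thin}
  The map $\Theta$ is an isometry. If $\Psi$ is a smooth antisymmetric
  $N$-particle function and $J_i=\prod_{j:\,j\neq i}f_{ij}$, then
\begin{align}
(H\otimes1)[\Theta\Psi]&\leq\sum_i\int|\nabla_i(J_i\Psi)|^2
+\sum_{i<j}\int v_{ij}f_{ij}^2|\Psi|^2\,,\label{t1}\\
(1\otimes\hN)[\Theta\Psi]&\leq\sum_{i\neq j}\int g_{ij}^2|\Psi|^2\,,\label{t2}\\
(1\otimes K)[\Theta\Psi]&\leq2K[\Psi]
+2\sum_{i\neq j}\int\big(|\nabla f|^2+|\nabla g|^2\big)_{ij}|\Psi|^2\,.\label{t3}
\end{align}
\end{lem}

\begin{proof}
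  By relabeling the particles, we can replace the factor $\binom Nk$
  by a sum over all sets $S$ with $k$ elements. Thus
  $\|\Theta\Psi\|^2=\sum_S\int F_S^2|\Psi|^2=\|\Psi\|^2$. Sectors with
  different $N$ have orthogonal images, so $\Theta$ is an isometry. In
  the same way,
\begin{equation}\label{Hform}
(H\otimes1)[\Theta\Psi]=\sum_i\sum_{S\ni i}\int|\nabla_i(F_S\Psi)|^2
+\sum_{i<j}\sum_{S\ni i,j}\int v_{ij}F_S^2|\Psi|^2\,.
\end{equation}

Fix $i$. A graph in which $i$ is isolated is just a graph on the other
$N-1$ vertices. Hence $F_S=J_iF'_{S\setminus\{i\}}$ for $S\ni i$,
where $F'$ is defined like $F$, but for the other $N-1$ particles. The
functions $F'_{S\setminus\{i\}}$ do not depend on $x_i$, and their
squares sum to $1$. Consequently,
\begin{equation}\label{key}
\sum_{S\ni i}|\nabla_i(F_S\Psi)|^2=|\nabla_i(J_i\Psi)|^2\,,\qquad
\sum_{S\ni i}F_S^2=J_i^2\,.
\end{equation}
Since $J_i\leq f_{ij}$, (\ref{t1}) follows from (\ref{Hform}) and
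(\ref{key}). Also $(1\otimes\hN)[\Theta\Psi]=\sum_i\int(1-J_i^2)|\Psi|^2$,
and $1-J_i^2\leq\sum_{j:\,j\neq i}g_{ij}^2$ gives (\ref{t2}).

The left side of (\ref{t3}) is $\sum_i\sum_{S\not\ni
  i}\int|\nabla_i(F_S\Psi)|^2$. We extend the sum to all $S$, use
$|\nabla_i(F_S\Psi)|^2\leq2F_S^2|\nabla_i\Psi|^2+2|\nabla_iF_S|^2|\Psi|^2$,
and observe that
\begin{equation}
\sum_S|\nabla_iF_S|^2\leq\sum_G|\nabla_iA_G|^2
=\sum_{j:\,j\neq i}\big(|\nabla f|^2+|\nabla g|^2\big)_{ij}\,.
\end{equation}
The inequality holds because $F_S$ is the Euclidean norm of the vector
$(A_G)_{I(G)=S}$. For the equality, note that $(A_G)_G$ is the tensor
product, over all pairs, of the unit vectors $(f_{jk},g_{jk})\in\R^2$.
A unit vector is orthogonal to its derivatives, so the terms produced
by the product rule are mutually orthogonal.
\end{proof}

\subsection{Calculation of the Energy}

Let $\{\Psi_\nu\}$ be the orthonormal basis of $\Ff$ consisting of
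Slater determinants of plane waves with definite spin, and let
$w_\nu=Z_0^{-1}e^{-\beta(K-\mu\hN)[\Psi_\nu]}$. For a quantity
$X(\Psi)$ we write $\langle X(\Psi)\rangle=\sum_\nu w_\nu
X(\Psi_\nu)$. If $h\geq0$ is even, Wick's rule gives
\begin{align}
\Big\langle\sum_{i\neq j}\int h_{ij}|\Psi|^2\Big\rangle
&=L^3\int h(x)\big(4\sigma^2-2\gamma(x)^2\big)\,dx\,,\label{w1}\\
\Big\langle\sum_{i\neq j}\int h_{ij}\big(|\Psi|^2+|\nabla_i\Psi|^2\big)\Big\rangle
&\leq CL^3\int h\,,\label{w2}\\
\Big\langle\sum_{i,j,k\ {\rm distinct}}\int h_{ij}h_{ik}|\Psi|^2\Big\rangle
&\leq CL^3\Big(\int h\Big)^2\,.\label{w3}
\end{align}
In (\ref{w2}) and (\ref{w3}) we used that the correlation functions,
with or without the gradient, are Gram determinants. They are
therefore bounded by the products of their diagonal entries, and these
are bounded by (\ref{mom}). It also follows from (\ref{mom}) that
$\sigma^2-\gamma(x)^2\leq2\sigma(\sigma-\gamma(x))\leq C|x|^2$, so
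that
\begin{equation}\label{pauli}
4\sigma^2-2\gamma(x)^2\leq2\sigma^2+C|x|^2\,.
\end{equation}

Let $d_i=\sum_{j:\,j\neq i}|\nabla f|_{ij}$. Since $0\leq f\leq1$, we
have $|\nabla_i(J_i\Psi)|\leq|\nabla_i\Psi|+d_i|\Psi|$, and hence
\begin{equation}
|\nabla_i(J_i\Psi)|^2\leq|\nabla_i\Psi|^2+d_i^2|\Psi|^2
+d_i\big(|\Psi|^2+|\nabla_i\Psi|^2\big)\,.
\end{equation}
We insert this into (\ref{t1}). The diagonal terms of $\sum_id_i^2$
combine with the potential energy to give $\sum_{i\neq j}(|\nabla
f|^2+\half vf^2)_{ij}$, to which we apply (\ref{w1}) and
(\ref{pauli}). For the other terms we use (\ref{w2}) and (\ref{w3})
with $h=|\nabla f|$. By (\ref{fb}) and $R=a^{1/2}$,
\begin{align}
\big\langle(H\otimes1)[\Theta\Psi]-K[\Psi]\big\rangle
&\leq L^3\big(E\,(2\sigma^2+CR^2)+CaR+Ca^2R^2\big)\nonumber\\
&\leq L^3\big(8\pi a\sigma^2+Ca^{3/2}\big)\,.\label{en}
\end{align}
As for the deleted particles, we have $\int g^2\leq2\int\omega\leq4\pi
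aR^2$. Thus (\ref{t2}), (\ref{t3}) and (\ref{w2}), together with
(\ref{mom}) and (\ref{fb}), imply
\begin{equation}\label{del}
\big\langle(1\otimes\hN)[\Theta\Psi]\big\rangle\leq Ca^2L^3\,,\qquad
\big\langle(1\otimes K)[\Theta\Psi]\big\rangle\leq CL^3\,.
\end{equation}

\subsection{Final Result}

To account for the entropy carried away by the deleted particles, we
equip the second Fock space with the auxiliary operator
$A=a^2K+5|\ln a|\,\hN$. Both its partition function and, by
(\ref{del}), its expectation value are negligible:
\begin{equation}\label{aux}
\ln\Tr e^{-A}\leq2a^5\sum_pe^{-a^2p^2}\leq Ca^2L^3\,,\qquad
\big\langle(1\otimes A)[\Theta\Psi]\big\rangle\leq Ca^2|\ln a|\,L^3\,.
\end{equation}
We apply (\ref{peierls}) to $\beta(H-\mu\hN)\otimes1+1\otimes A$ and
the orthonormal family $\{\Theta\Psi_\nu\}$, and then use Jensen's
inequality. Since $\Theta$ conserves the total particle number, this
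yields
\begin{equation}
Z\,\Tr e^{-A}\geq Z_0\big\langle e^{-\beta D(\Psi)}\big\rangle
\geq Z_0\,e^{-\beta\langle D(\Psi)\rangle}\,,
\end{equation}
where
\begin{equation}
D(\Psi)=(H\otimes1)[\Theta\Psi]-K[\Psi]+\big(1\otimes(\mu\hN+TA)\big)[\Theta\Psi]\,.
\end{equation}
Recall that $\mu\leq1$ and $T\leq1$. By (\ref{en})--(\ref{aux}),
$T\ln Z\geq T\ln Z_0-L^3(8\pi a\sigma^2+Ca^{3/2})$. In the limit
$L\to\infty$ we obtain
\begin{equation}\label{lower}
P(\beta,\mu)\geq P_0(\beta,\mu)-2\pi a\rho_0^2-Ca^{3/2}\,.
\end{equation}

\section{Upper Bound to the Pressure}\label{UB}

In this section we use the parameters
\begin{equation}
\delta=a^{1/11}\,,\qquad R=\delta^{4/3}\,,\qquad\ell=\delta^{1/3}\,,
\end{equation}
and let $L$ be a multiple of $\ell$. Note that $R\geq2R_0$ by
(\ref{small}). Until Subsect.~\ref{sslow} we assume that
$T\geq\delta^6$. Then
\begin{equation}\label{par}
\max\big\{\beta a/R^3,\ a/R,\ R^2,\ R/\ell,\ \ell^3\big\}\leq\delta\,.
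\end{equation}

\subsection{Lower Bound to the Hamiltonian}

On the one-particle space without spin, let $\Pi$ be the projection
onto momenta $|p|\leq1/R$. With $\omega$ from (\ref{deff}) and $U$
from Lemma~\ref{flem}, define the real function
\begin{equation}
u=U-\Delta\Pi\omega\,.
\end{equation}
A subscript $y$ denotes translation, as in $u_y(x)=u(x-y)$.

\begin{lem}\label{dyson}
  Let $Y$ be a set of $|Y|$ points of the torus whose mutual distances
  are at least $2R$, and let $W_Y=E^{-1}\sum_{y\in
    Y}|u_y\rangle\langle u_y|$. Then, as quadratic forms,
\begin{equation}\label{d1}
-\Delta(1-\Pi)+\half\sum_{y\in Y}v_y\geq W_Y\,.
\end{equation}
Moreover,
\begin{equation}\label{d2}
0\leq W_Y\leq Ca/R^3\,,\qquad\Tr\gamma W_Y\geq4\pi a\,(\sigma-C\delta)\,|Y|\,.
\end{equation}
\end{lem}

\begin{proof}
  The open balls $B(y)$ of radius $R$ around the points $y\in Y$ are
  disjoint. Let $\psi$ be in the form domain of the left side of
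  (\ref{d1}), and put $\xi=(1-\Pi)\psi$. By (\ref{weak}) and an
  integration by parts,
\begin{equation}\label{d3}
\int\big(\nabla f_y\cdot\nabla\xi+\half v_yf_y\psi\big)
=\int U_y\psi-\int\omega_y\,\Delta\Pi\psi=\langle u_y|\psi\rangle\,.
\end{equation}
The Cauchy--Schwarz inequality, applied to the left side, gives
\begin{equation}
|\langle u_y|\psi\rangle|^2\leq E\int_{B(y)}\big(|\nabla\xi|^2+\half v_y|\psi|^2\big)\,.
\end{equation}
Summing over $y$ proves (\ref{d1}).

The second equality in (\ref{d3}) holds for all $\psi\in L^2$. Since
$\|U\|_2^2\leq Ca^2/R^3$ and $\|\omega\|_2^2\leq4\pi a^2R$, it implies
\begin{equation}
|\langle u_y|\psi\rangle|^2\leq\frac{Ca^2}{R^3}\int_{B(y)}\big(|\psi|^2+R^4|\Delta\Pi\psi|^2\big)\,.
\end{equation}
We sum over $y$ and use $\|\Delta\Pi\|\leq R^{-2}$, as well as
$|4\pi a/E-1|\leq C\delta$, which follows from (\ref{fb}) and
(\ref{par}). This proves the first statement in (\ref{d2}).

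For the second, let $\widehat u(p)=\int u(x)e^{-ipx}dx$, which is real
because $u$ is even. We have
\begin{equation}
|\widehat u(p)-4\pi a|\leq\int|U(x)|\,\big(1-\cos(px)\big)\,dx+p^2\int\omega\leq CaR^2p^2\,,
\end{equation}
and hence $\widehat u(p)^2\geq8\pi a\,\widehat u(p)-(4\pi a)^2\geq(4\pi
a)^2(1-CR^2p^2)$. By (\ref{mom}),
\begin{equation}
\Tr\gamma W_Y=\frac{|Y|}{EL^3}\sum_pn(p)\,\widehat u(p)^2
\geq\frac{(4\pi a)^2}E\,(\sigma-CR^2)\,|Y|\,,
\end{equation}
which gives the claim.
\end{proof}

We now write $\Ff\cong\Ff_\upa\otimes\Ff_\doa$, with one spinless Fock
space for each spin direction, and denote the positions of the two
kinds of particles by $X^\upa$ and $X^\doa$. Divide the torus into
cubes of side $\ell$. The concentric open cubes of side $\ell-2R$ will
be called {\it cells}. From a configuration $X$ we form a set $Y(X)$
by selecting one point from each occupied cell, say the
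lexicographically first. Lemma~\ref{dyson} applies to $Y(X)$, and
$|Y(X)|$ is the number of occupied cells.

Let $\eps(p)=p^2$ for $|p|\leq1/R$ and $\eps(p)=\delta p^2$ otherwise,
so that $-\Delta=\eps(p)-(1-\delta)\Delta(1-\Pi)$. By (\ref{d1}) and
$v\geq0$,
\begin{equation}\label{onebody}
-\Delta+\half\sum_{y\in X}v_y\geq\eps(p)+(1-\delta)W_{Y(X)}\,.
\end{equation}
In $H$ we drop the interaction between equal spins, and assign half of
every remaining interaction term to each of its two particles. We then
apply (\ref{onebody}) to each particle, with $X$ the positions of the
particles of opposite spin. The result is
\begin{equation}\label{Hlow}
H\geq K_\eps+V_\upa+V_\doa\,.
\end{equation}
Here $K_\eps$ is the second quantization of $\eps(p)$. The operator
$V_\upa$ is diagonal in $X^\doa$, and for fixed $X^\doa$ it acts on
$\Ff_\upa$ as the second quantization of $(1-\delta)W_{Y(X^\doa)}$.
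The operator $V_\doa$ is obtained by exchanging the spins. Both
preserve antisymmetry, since $Y(X)$ does not depend on the labeling of
$X$, and both are bounded in each sector of fixed particle numbers.

\subsection{Exponential Moments in the Ideal Gas}

Let $\Gamma$ be the Gibbs state, at the given $\beta$ and $\mu$, of
non-interacting spinless fermions with dispersion relation $\eps(p)$.
Its one-particle density matrix $\gamma_\eps$ satisfies
$\gamma_\eps\geq\gamma$, because $\eps(p)\leq p^2$. We write
${\mathbb E}$ for the expectation over the particle positions $X$ in
this state. The next lemma expresses the known fact that free fermions
leave a region empty less often than a Poisson process does (see,
e.g., \cite{BY}).

\begin{lem}\label{poisson}
For every one-particle operator $b$ with $0\leq b\leq1$,
\begin{equation}\label{p1}
\Tr\Big[\Gamma\bigoplus_{N\geq0}(1-b)^{\otimes N}\Big]\leq e^{-\Tr\gamma b}\,.
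\end{equation}
Furthermore, for every $\lambda\geq0$,
\begin{equation}\label{p2}
\ln{\mathbb E}\,e^{-\lambda|Y(X)|}\leq
-(L/\ell)^3\big(1-e^{-\lambda}\big)\big(1-e^{-\sigma(\ell-2R)^3}\big)\,.
\end{equation}
\end{lem}

\begin{proof}
  For a trace class operator $M$, the trace of $\bigoplus_NM^{\otimes
    N}$ over the fermionic Fock space is $\det(1+M)$. With
  $M=e^{-\beta(\eps(p)-\mu)}$, the left side of (\ref{p1}) is
  therefore
\begin{equation}
\frac{\det(1+M(1-b))}{\det(1+M)}=\det\big(1-\gamma_\eps^{1/2}b\gamma_\eps^{1/2}\big)
\leq e^{-\Tr\gamma_\eps b}\leq e^{-\Tr\gamma b}\,.
\end{equation}
If $b$ is the indicator function of a union of $j$ cells, (\ref{p1})
says that these cells are all empty with probability at most $q^j$,
where $q=e^{-\sigma(\ell-2R)^3}$. Now
\begin{equation}
e^{-\lambda|Y(X)|}=\prod_{{\rm cells}\ Q}
\big(e^{-\lambda}+(1-e^{-\lambda})\,{\bf 1}_{\{Q\ {\rm is\ empty}\}}\big)\,.
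\end{equation}
On expanding the product, all coefficients are non-negative. Its
expectation is thus at most $(e^{-\lambda}+(1-e^{-\lambda})q)^{(L/\ell)^3}$,
and (\ref{p2}) follows from $\ln t\leq t-1$.
\end{proof}

\subsection{Putting Things Together}

Let $Z_\eps=\Tr e^{-\beta(K_\eps-\mu\hN)}$. We claim that
\begin{align}
Z&\leq\Tr e^{-\beta(K_\eps-\mu\hN+V_\upa+V_\doa)}
\leq\Tr e^{-\beta(K_\eps-\mu\hN+2V_\upa)}\nonumber\\
&\leq Z_\eps\,\Tr\big[(\Gamma\otimes\Gamma)\,e^{-2\beta V_\upa}\big]\,.\label{chain}
\end{align}
The first inequality follows from (\ref{Hlow}). The second follows
from convexity of $A\mapsto\Tr e^{-A}$, since $2V_\upa$ and $2V_\doa$
give the same trace by spin symmetry. The third is (\ref{GT}), applied
in each sector of fixed particle numbers.

For fixed $X^\doa$, the operator $e^{-2\beta V_\upa}$ acts on
$\Ff_\upa$ as $\bigoplus_N(1-b)^{\otimes N}$, where
$b=1-e^{-2\beta(1-\delta)W_Y}$ and $Y=Y(X^\doa)$. By (\ref{d2}) and
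(\ref{par}), $0\leq\beta W_Y\leq C\delta$. Since $1-e^{-t}\geq t(1-t)$
for $t\geq0$, we get $b\geq2\beta(1-C\delta)W_Y\geq0$. Using
(\ref{d2}) once more,
\begin{equation}
\Tr\gamma b\geq\lambda|Y|\,,\qquad\text{with}\quad\lambda=8\pi\beta a\,[\sigma-C\delta]_+\,.
\end{equation}
We bound the trace over $\Ff_\upa$ in (\ref{chain}) by (\ref{p1}), and
the remaining average over $X^\doa$ by (\ref{p2}). As $\lambda$,
$\sigma\ell^3$ and $R/\ell$ are all at most $C\delta$, this gives
\begin{equation}\label{ZZ}
\ln\frac Z{Z_\eps}\leq\ln{\mathbb E}\,e^{-\lambda|Y(X)|}
\leq-(1-C\delta)\lambda\sigma L^3\leq-\beta L^3\big(8\pi a\sigma^2-Ca\delta\big)\,.
\end{equation}

The partition functions $Z_\eps$ and $Z_0$ differ only through the
momenta $|p|>1/R$. For these, $\eps(p)\geq\delta^{-5/3}\geq1$, and
hence $\beta(\eps(p)-\mu)\geq\delta p^2-1$ by (\ref{units}). Therefore
\begin{equation}
\lim_{L\to\infty}\frac T{L^3}\ln\frac{Z_\eps}{Z_0}\leq C\int_{|p|>1/R}e^{-\delta p^2}dp
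\leq C\delta^{-3/2}\exp\big(-\half\delta^{-5/3}\big)\leq C\delta^{12}\,.
\end{equation}
Since $\delta^{12}=a\delta=a^{12/11}$, we conclude from (\ref{ZZ})
that, for $T\geq\delta^6$,
\begin{equation}\label{upper}
P(\beta,\mu)\leq P_0(\beta,\mu)-2\pi a\rho_0(\beta,\mu)^2+Ca^{12/11}\,.
\end{equation}

\subsection{Very Low Temperatures}\label{sslow}

If $T<\delta^6$, then $\mu=1$ by (\ref{units}). Let
$\beta'=\delta^{-6}$. We use monotonicity of $P$ in $\beta$, then
(\ref{upper}) at $\beta'$, and finally (\ref{lowT}), to get
\begin{align}
P(\beta,1)\leq P(\beta',1)&\leq P_0(\beta',1)-2\pi a\rho_0(\beta',1)^2+Ca\delta\nonumber\\
&\leq P_0(\beta,1)-2\pi a\rho_0(\beta,1)^2+C\big(\delta^{12}+a\delta^6+a\delta\big)\,.
\end{align}
Hence (\ref{upper}) holds in this case as well.

\section{Proof of Theorem~\ref{T1}}\label{TP}

We keep the units (\ref{units}), but no longer assume (\ref{small}).
The number $a_1=\min\{a_0,(2R_0/a)^{-2}\}$ depends only on $R_0/a$,
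and (\ref{small}) is equivalent to $a\leq a_1$. In that case the left
side of (\ref{main}) is at most $Ca^{12/11}$, by (\ref{lower}) and
(\ref{upper}). If $a>a_1$, it is at most $C(1+a)\leq Ca/a_1$, by
(\ref{idb}) and the trivial bounds $0\leq P\leq P_0$. In both cases,
\begin{equation}
\big|P-P_0+2\pi a\rho_0^2\big|\leq Ca_1^{-12/11}\,a\,\min\{1,a\}^{1/11}\,.
\end{equation}
By (\ref{idb}), $c\min\{1,z_0\}\leq\rho_0\leq C$. The powers of
$\rho_0$ in (\ref{main}) can thus be inserted at the cost of a factor
depending only on $z_0$, and the theorem is proved. \hfill$\Box$

\end{document}
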